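\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Bb}{\bm b}
\newcommand{\Bn}{\bm n}
\newcommand{\Br}{\bm r}
\newcommand{\Bu}{\bm u}
\newcommand{\BB}{\bm B}
\newcommand{\BG}{\bm G}
\newcommand{\BH}{\bm H}
\newcommand{\BU}{\bm U}
\newcommand{\BV}{\bm V}
\newcommand{\BW}{\bm W}
\newcommand{\BX}{\bm X}

\title{A short proof of the sharp $L^p$ Korn interpolation inequality in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harutyunyan's Korn interpolation inequality in thin domains, and hence of the sharp second Korn inequality. The result is obtained at full strength: $1<p<\infty$, the thickness may vary, there are no boundary conditions, and the singular term contains only the normal component of the displacement. The one nonelementary tool is Korn's inequality on fixed planar domains. The main step is to apply it on the unit square, after rescaling the displacement and subtracting the thickness average of its tangential component. The proof needs no principal coordinates and works for mid-surfaces of class $C^{1,1}$.
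\end{abstract}

\section{Introduction}
\label{sec:1}

Let $S\subset\R^3$ be a compact surface with unit normal $\Bn$, and let $h>0$ be small. We consider the thin domain
\begin{equation}
\label{1.1}
\Omega=\{x+\tau\Bn(x)\ :\ x\in S,\ -g_1(x)<\tau<g_2(x)\}.
\end{equation}
The Lipschitz functions $g_1,g_2$ depend on $h$, and for some fixed $c_1,c_2>0$ they obey
\begin{equation}
\label{1.2}
h\leq g_1,g_2\leq c_1h,\qquad |\nabla g_1|+|\nabla g_2|\leq c_2h\qquad\text{on } S.
\end{equation}
Korn's inequalities control the gradient of a displacement $\Bu$ by its strain $e(\Bu)=\frac12(\nabla\Bu+\nabla\Bu^T)$. The first does so modulo a rigid motion, and the second at the cost of a term containing $\Bu$ itself. In $\Omega$ their constants degenerate as $h\to0$, at a rate that measures the flexibility of the structure. For plates see Kohn and Vogelius \cite{KV} and, in the nonlinear setting, Friesecke, James and M\"uller \cite{FJM}. For curved shells the rates were found in \cite{GH1,GH2,H1} with the help of the \emph{interpolation inequality}
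\begin{equation}
\label{1.3}
\|\nabla\Bu\|^2\leq C\left(\frac{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|}{h}+\|\Bu\|^2+\|e(\Bu)\|^2\right),
\end{equation}
whose first version is due to Grabovsky and Harutyunyan \cite{GH1}. Harutyunyan proved (\ref{1.3}) without boundary conditions, for $C^3$ surfaces with local principal coordinates, in $L^2$ \cite{H2} and then in $L^p$, $1<p<\infty$ \cite[Theorem~3.1]{H3}. It is the latter theorem that we reprove.

The proofs in \cite{GH1,H2,H3} follow an idea of Kondratiev and Oleinik \cite{KO} and replace the normal component on each cross section by a harmonic function. In \cite{H3} the replacement is controlled by $L^p$ elliptic estimates. The harmonic function is then treated by a chain of Korn inequalities at scale $h$, one dimensional interpolation, and Caccioppoli and Hardy type inequalities, with a separate analysis near the ends of the section. A further localization deals with the variable thickness. Yao \cite{Y} removed the principal coordinates for $p=2$, constant thickness and $\Bu\cdot\Bn=0$ on the thin face, again by means of harmonic functions. A much shorter argument is given in \cite{H4}, even for the nonlinear strain. It applies the known rigidity estimate for thin shells to pieces of an intermediate size. However, it yields only the weaker form of (\ref{1.3}) that has $\|\Bu\|$ in place of $\|\Bu\cdot\Bn\|$.

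Our proof uses no harmonic functions, no chaining, and no prior estimate for thin domains. It rests on two observations. First, Korn's inequality bounds the gradient of \emph{one} component of a field by the strain and by \emph{that same} component. Rescaled from the unit square to a $\delta\times h$ rectangle, this bound is already an additive form of the flat inequality, with a large factor $\delta/h$ in front of the strain. Second, we may subtract the thickness average of the tangential component before rescaling. The large factor then multiplies only the \emph{oscillation} of the strain across the thickness. Curvature and variable thickness add terms to the strain whose oscillation is $O(h\|\nabla\Bu\|)$, and so they can be absorbed.

Several ingredients are borrowed. Estimating the gradient block by block on cross sections is the scheme of \cite{H2,H3}, and our example for sharpness is a variant of the Ansatz used there. Comparing with an affine map on pieces of a free size, which is optimized at the end, is the idea of \cite{H4}. The anisotropic rescaling is the classical one of plate theory \cite{CD}; see \cite{N} for anisotropic Korn inequalities. Covariant components \cite{C} and thickness averages (see for instance \cite{LM}) are standard in shell theory. What appears to be new is their combination in Lemma~\ref{lem:4.2}, and the resulting direct passage from plates to curved domains.

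\section{Notation}
\label{sec:2}

We assume that $S$ is a compact embedded $C^{1,1}$ surface, with or without boundary, covered by finitely many patches $\Br(\overline D)$. For each patch, $D\subset\R^2$ is a bounded connected Lipschitz domain, and $\Br\in W^{2,\infty}(D,\R^3)$ is injective and satisfies
\begin{equation}
\label{2.1}
|\nabla\Br|+|\nabla^2\Br|\leq M,\qquad |\Br_{,1}\times\Br_{,2}|\geq 1/M.
\end{equation}
A comma denotes a partial derivative, and $(\nabla\BU)_{ij}=U_{i,j}$. The normal is chosen patch by patch, so $S$ need not be orientable. As usual, $h$ is taken so small that the normal segments in (\ref{1.1}) are pairwise disjoint, and $\Omega$ is identified with its interior.

We fix $1<p<\infty$ and write $\|f\|$ for the $L^p$ norm of $f$ over its domain of definition. If $f=f(y,t)$ is defined on a product $E\times(0,h)$, we set
$$
\av f=\frac1h\int_0^h f(y,t)\,dt,
$$
and regard $\av f$ as a function on $E\times(0,h)$ that is independent of $t$. This average commutes with differentiation in $y$. H\"older's inequality and the bound $|f-\av f|\leq\int_0^h|f_{,t}|\,dt$ give
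\begin{equation}
\label{2.2}
\|f-\av f\|\leq 2\|f\|,\qquad \|f-\av f\|\leq h\|f_{,t}\|.
\end{equation}

\section{Main results}
\label{sec:3}

The positive constants $C,c,h_0$ below depend only on $p,c_1,c_2,M$, the number of patches, and the Lipschitz characters of the domains $D$. The Lipschitz character comprises the diameter of the domain and the size and slope of its boundary charts.

\begin{theorem}[Interpolation inequality]
\label{th:3.1}
Suppose that (\ref{1.2}) and (\ref{2.1}) hold. There are $h_0,C>0$ such that for every $h\in(0,h_0)$ and every $\Bu\in W^{1,p}(\Omega,\R^3)$,
\begin{equation}
\label{3.1}
\|\nabla\Bu\|^2\leq C\left(\frac{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|}{h}+\|\Bu\|^2+\|e(\Bu)\|^2\right).
\end{equation}
Moreover, for every $h\in(0,h_0)$ there is a nonzero $\Bu\in W^{1,p}(\Omega,\R^3)$ with
\begin{equation}
\label{3.2}
\|\Bu\|+\|e(\Bu)\|\leq C\sqrt h\,\|\nabla\Bu\|.
\end{equation}
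For these fields the two sides of (\ref{3.1}) are comparable, and they show that the factor $1/h$ cannot be replaced by $o(1/h)$.
\end{theorem}

\begin{theorem}[Second inequality]
\label{th:3.2}
Under the same assumptions, for every $h\in(0,h_0)$ and every $\Bu\in W^{1,p}(\Omega,\R^3)$,
\begin{equation}
\label{3.3}
\|\nabla\Bu\|^2\leq \frac Ch\left(\|\Bu\|^2+\|e(\Bu)\|^2\right),
\end{equation}
and the factor $1/h$ cannot be replaced by $o(1/h)$.
\end{theorem}

These statements contain Theorems~3.1 and 3.2 of \cite{H3}, including the dependence of the constants. Indeed, the parameter domains there have the form $\{0<\theta<\omega,\ z^1(\theta)<z<z^2(\theta)\}$, with $z^1,z^2$ Lipschitz and $z^2-z^1\geq l>0$. Their Lipschitz character is controlled by $\omega$, $l$ and $\|z^i\|_{W^{1,\infty}}$. By the Gauss formulas for $\nabla^2\Br$, the bounds assumed in \cite{H3} on the metric and the principal curvatures control $M$.

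\section{Inequalities in two dimensions}
\label{sec:4}

We use Korn's first inequality, combined with Poincar\'e's, in the following form. \textit{Let $E\subset\R^2$ be a bounded connected Lipschitz domain. For every $\BW\in W^{1,p}(E,\R^2)$ there is an affine map $\bm\rho$, with $e(\bm\rho)=0$, such that}
\begin{equation}
\label{4.1}
\|\BW-\bm\rho\|+\|\nabla(\BW-\bm\rho)\|\leq C\|e(\BW)\|.
\end{equation}
The constant depends only on $p$ and the Lipschitz character of $E$; see \cite[Section~5]{CZ} or \cite{DRS}. We need (\ref{4.1}) only for the unit square and for the parameter domains $D$, none of which depends on $h$.

\begin{lemma}
\label{lem:4.1}
For $E$ and $\BW$ as above, and for $i=1,2$,
\begin{equation}
\label{4.2}
\|\nabla W_i\|\leq C\left(\|W_i\|+\|e(\BW)\|\right).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_i$ is affine and $E$ is bounded and contains a disc, $\|\nabla\rho_i\|\leq C\|\rho_i\|$. Therefore
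$\|\nabla W_i\|\leq\|\nabla(W_i-\rho_i)\|+C\|W_i-\rho_i\|+C\|W_i\|$, and (\ref{4.1}) applies.
\end{proof}

The main estimate is a rescaling of this lemma.

\begin{lemma}
\label{lem:4.2}
Let $0<h\leq\delta\leq b$. Every field $\BV\in W^{1,p}((0,b)\times(0,h),\R^2)$ satisfies
\begin{equation}
\label{4.3}
\|V_{2,1}\|\leq C\left(\frac1\delta\|V_2\|+\frac\delta h\|e(\BV)-\av{e(\BV)}\|+\|e(\BV)\|\right),
\end{equation}
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Cut $(0,b)$ into $\lfloor b/\delta\rfloor$ equal intervals. The $p$-th powers of the norms add up over the resulting rectangles, so we may assume that $\delta\leq b\leq2\delta$. On the unit square define
$$
W_1(x_1,x_2)=b\,\big(V_1-\av{V_1}\big)(bx_1,hx_2),\qquad W_2(x_1,x_2)=h\,V_2(bx_1,hx_2).
$$
Write $e_{ij}=e_{ij}(\BV)$. Since $\av{V_1}$ does not depend on the second variable,
$$
W_{2,1}=bh\,V_{2,1},\qquad
e(\BW)=\begin{bmatrix} b^2(e_{11}-\av{e_{11}}) & bh\,e_{12}\\ bh\,e_{12} & h^2e_{22}\end{bmatrix},
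$$
with the right-hand sides evaluated at $(bx_1,hx_2)$. Apply (\ref{4.2}) to $\BW$ with $i=2$, return to the original variables, and divide by $bh$. All the norms acquire the same Jacobian factor, so
$$
\|V_{2,1}\|\leq C\left(\frac1b\|V_2\|+\frac bh\|e_{11}-\av{e_{11}}\|+\|e_{12}\|+\frac hb\|e_{22}\|\right).
$$
As $h\leq\delta\leq b\leq2\delta$, this implies (\ref{4.3}).
\end{proof}

\section{Proof of the main results}
\label{sec:5}

We begin with the flat plate $P=D\times(0,h)$, whose points are written $(y,t)$. Being Lipschitz, $D$ has the cone property: there are $\ell,\alpha\in(0,1)$ such that each point of $D$ is the vertex of a closed circular sector of radius $\ell$ and angle $\alpha$ contained in $D$.

\begin{lemma}
\label{lem:5.1}
Let $0<h\leq\delta\leq\ell$. Every field $\BU\in W^{1,p}(P,\R^3)$ satisfies
\begin{equation}
\label{5.1}
\|\nabla\BU\|\leq C\left(\frac1\delta\|U_3\|+\frac\delta h\|e(\BU)-\av{e(\BU)}\|+\|e(\BU)\|+\|\BU\|\right).
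\end{equation}
\end{lemma}

\begin{proof}
Denote the sum in parentheses by $K$, and let $i,j\in\{1,2\}$.

\smallskip
\noindent\textbf{Horizontal sections.} Apply Lemma~\ref{lem:4.1} in $D$ to $(U_1,U_2)(\cdot,t)$ for almost every $t$, and integrate the $p$-th powers. This gives $\|U_{i,j}\|\leq C(\|\BU\|+\|e(\BU)\|)\leq CK$.

\smallskip
\noindent\textbf{Vertical sections.} For a unit vector $\xi\in\R^2$, let $D_\xi$ be the union of all closed segments of length $\ell$ that are parallel to $\xi$ and lie in $D$. This set is open, and its intersection with a line $\{y+s\xi:s\in\R\}$ consists of disjoint intervals $I$ of length at least $\ell$. For almost every such line, the field
$$
\BV(s,t)=(\xi_1U_1+\xi_2U_2,\ U_3)(y+s\xi,t)
$$
belongs to $W^{1,p}$ on each rectangle $I\times(0,h)$. Its strain is the restriction of the bilinear form $e(\BU)$ to the plane spanned by $(\xi,0)$ and $(0,0,1)$. Hence Lemma~\ref{lem:4.2} and Fubini's theorem give
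$$
\|\partial_\xi U_3\|_{L^p(D_\xi\times(0,h))}\leq CK.
$$
Now let $\xi$ run over $\lceil4\pi/\alpha\rceil$ equally spaced unit vectors. By the cone property, each point of $D$ lies in $D_\xi$ for two consecutive vectors $\xi$, and these form a basis of $\R^2$. Thus $|U_{3,i}|\leq C\sum_\xi\mathbf 1_{D_\xi}|\partial_\xi U_3|$, and so $\|U_{3,i}\|\leq CK$.

\smallskip
The remaining entries of $\nabla\BU$ are $U_{i,3}=2e_{i3}(\BU)-U_{3,i}$ and $U_{3,3}=e_{33}(\BU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.1}]
It suffices to prove (\ref{3.1}) over each patch, because there are finitely many patches and the right-hand side increases with the domain. So let $S=\Br(\overline D)$, and regard $\Bn,g_1,g_2$ as functions of $y\in D$.

\medskip
\noindent\textbf{Step 1. Passing to the plate.} Put $\gamma=(g_1+g_2)/h$. The map
$$
\BX(y,t)=\Br(y)+\big(t\gamma(y)-g_1(y)\big)\Bn(y)
$$
is a bijection of $P$ onto $\Omega$. Let $\BB=\BB(y)$ be the matrix with columns $\Bb_1=\Br_{,1}$, $\Bb_2=\Br_{,2}$ and $\Bb_3=\gamma\Bn=\BX_{,t}$. By (\ref{1.2}) we have $2\leq\gamma\leq2c_1$ and $|\nabla\gamma|\leq C$, while $t\gamma-g_1$ and its $y$-derivatives are $O(h)$. Together with (\ref{2.1}) this gives
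$$
|\BB|+|\BB^{-1}|+|\nabla\BB|\leq C,\qquad |\nabla\BX-\BB|\leq Ch.
$$
For small $h$, therefore, $\BX$ is locally bi-Lipschitz and $|\nabla\BX|+|(\nabla\BX)^{-1}|\leq C$. In particular, composition with $\BX$ changes $L^p$ norms only by bounded factors. In the pointwise formulas below, $\Bu$, $\nabla\Bu$ and $e(\Bu)$ are evaluated at $\BX(y,t)$.

Define $\BU\in W^{1,p}(P,\R^3)$ by $\BU=\BB^T\Bu$, so that $U_3=\gamma\,\Bu\cdot\Bn$. The chain rule gives
\begin{equation}
\label{5.2}
\nabla\BU=\BB^T(\nabla\Bu)\nabla\BX+\BG,\qquad G_{ij}=\Bu\cdot\Bb_{i,j}.
\end{equation}
Taking symmetric parts, we get
\begin{equation}
\label{5.3}
e(\BU)=\BB^Te(\Bu)\BB+\tfrac12(\BG+\BG^T)+\BH,\qquad |\BH|\leq Ch|\nabla\Bu|.
\end{equation}
Clearly $|\BG|\leq C|\Bu|$. Since $\BB$ does not depend on $t$, we also have $|\BG_{,t}|\leq C|\nabla\Bu|$, and the second inequality in (\ref{2.2}) gives
$$
\|\BG-\av\BG\|\leq Ch\|\nabla\Bu\|.
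$$
For the oscillation of the other two terms in (\ref{5.3}) we use the first inequality in (\ref{2.2}). Altogether,
\begin{align*}
\|\nabla\Bu\|&\leq C\left(\|\nabla\BU\|+\|\Bu\|\right),\\
\|e(\BU)\|&\leq C\left(\|e(\Bu)\|+h\|\nabla\Bu\|+\|\Bu\|\right),\\
\|e(\BU)-\av{e(\BU)}\|&\leq C\left(\|e(\Bu)\|+h\|\nabla\Bu\|\right).
\end{align*}
Combining these bounds with Lemma~\ref{lem:5.1}, we obtain for all $\delta\in[h,\ell]$
\begin{equation}
\label{5.4}
\|\nabla\Bu\|\leq C_0\left(\frac1\delta\|\Bu\cdot\Bn\|+\frac\delta h\|e(\Bu)\|+\|\Bu\|+\delta\|\nabla\Bu\|\right),
\end{equation}
with $C_0$ independent of $h$, $\delta$ and $\Bu$.

\medskip
\noindent\textbf{Step 2. The choice of $\delta$.} Let $\delta_0=\min\{\ell,1/(2C_0)\}$ and take $h_0\leq\delta_0$. For $\delta\in[h,\delta_0]$ the last term of (\ref{5.4}) is absorbed by the left-hand side. Choose
$$
\delta=\min\left\{\delta_0,\ h+\left(\frac{h\|\Bu\cdot\Bn\|}{\|e(\Bu)\|}\right)^{1/2}\right\},
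$$
or $\delta=\delta_0$ if $e(\Bu)=0$. With $T=\big(\|\Bu\cdot\Bn\|\,\|e(\Bu)\|/h\big)^{1/2}$ we then have
$$
\frac1\delta\|\Bu\cdot\Bn\|\leq\frac1{\delta_0}\|\Bu\|+T,\qquad \frac\delta h\|e(\Bu)\|\leq\|e(\Bu)\|+T.
$$
Hence $\|\nabla\Bu\|\leq C(T+\|\Bu\|+\|e(\Bu)\|)$, which is (\ref{3.1}).

\medskip
\noindent\textbf{Step 3. The Ansatz.} Fix a disc in $D$ with center $y_0$ and a nonzero function $\phi\in C_c^\infty(\R^2)$. Set
$$
f(y)=\phi\left(\frac{y-y_0}{\sqrt h}\right),\qquad \BU=(-tf_{,1},\,-tf_{,2},\,f),
$$
and define $\Bu$ by $\BB^T\Bu=\BU$. For small $h$ the support of $f$ lies in the disc, so $\Bu$ extends by zero to the whole thin domain when there are several patches. The only nonzero entries of $e(\BU)$ are $-tf_{,ij}$ with $i,j\in\{1,2\}$. Thus $\BU$ and $e(\BU)$ are bounded uniformly in $h$ and vanish outside a set of volume at most $Ch^2$. Consequently
$$
\|\BU\|+\|e(\BU)\|\leq Ch^{2/p},\qquad\text{whereas}\qquad \|\nabla\BU\|\geq\|\nabla U_3\|=h^{2/p-1/2}\|\nabla\phi\|.
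$$
By (\ref{5.2}), $\|\nabla\Bu\|\geq ch^{2/p-1/2}$ for small $h$. By (\ref{5.3}),
$$
\|\Bu\|+\|e(\Bu)\|\leq C\left(h^{2/p}+h\|\nabla\Bu\|\right)\leq C\sqrt h\,\|\nabla\Bu\|.
$$
This is (\ref{3.2}). For these fields the right-hand side of (\ref{3.1}) is at most $C\|\nabla\Bu\|^2$, and it would be $o(\|\nabla\Bu\|^2)$ if $1/h$ were replaced by $o(1/h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.2}]
Since $h<1$ and $2\|\Bu\cdot\Bn\|\,\|e(\Bu)\|\leq\|\Bu\|^2+\|e(\Bu)\|^2$, inequality (\ref{3.3}) follows from (\ref{3.1}). Its sharpness follows from (\ref{3.2}).
\end{proof}

\end{document}
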